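\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathpartir}
\usepackage{stmaryrd}

\newcommand{\heading}[1]{\smallskip\noindent\textbf{\textit{#1}}\ }
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\er}{\mathsf{er}}
\newcommand{\und}{\mathsf{undef}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Addr}{\mathsf{Addr}}
\newcommand{\W}{\mathcal W}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\modv}{\mathsf{mod}}
\newcommand{\jn}{\mathsf{join}}
\newcommand{\fr}{\mathsf{frame}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\res}{\rightsquigarrow}
\newcommand{\osep}{\circledast}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
\newcommand{\de}[1]{\llbracket #1\rrbracket}
\newcommand{\triple}[3]{\langle #1\rangle\;#2\;\langle #3\rangle}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\assume}[1]{\mathsf{assume}~#1}
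\newcommand{\whl}[2]{\mathsf{while}~#1~\mathsf{do}~#2}
\newcommand{\alloc}{\mathsf{alloc}()}
\newcommand{\sq}{\mathbin{\fatsemi}}

\begin{document}

\title{The Outcome Frame Rule: Sound and Complete Local Reasoning over Continuous Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outcome Separation Logic (OSL) has a single frame rule for correctness and incorrectness in deterministic, nondeterministic, and probabilistic programs. Its soundness proof needs a normalizable semiring of weights whose greatest element is $1$, which excludes weights that count paths or record outputs. We prove a frame rule that holds over \emph{every} continuous partial semiring in which programs can be composed, for arbitrary pre- and postconditions, and for frames that constrain whole collections of outcomes.

We then determine when the original, syntactic rule is sound: exactly when the semiring is \emph{divisible} and has no zero divisors. Finally, we show that our rule is complete. Together with small axioms and the structural rules of Outcome Logic, it derives every valid OSL triple about a non-recursive program over a divisible semiring, and, with one further axiom, every valid triple about such a program over any of our semirings.
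\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Separation logic~\cite{sl,localreasoning} scales because of its frame rule: a procedure is verified once, against the memory that it touches, and the result is reused in every larger heap. Outcome Separation Logic (OSL), due to Zilberstein, Saliling, and Silva~\cite{osl}, brings this principle to Outcome Logic~\cite{outcome}, whose assertions describe weighted collections of states. The weights come from a semiring, and the choice of semiring selects the computational effect. The main theorem of~\cite{osl} is that one frame rule serves several effects, for may and must properties alike, even when some program paths are left unexplored.

Outcome Logic has since outgrown that theorem. Zilberstein~\cite{metatheory} gave a relatively complete proof system for more semirings and for arbitrary semantic assertions. That system has no frame rule, and adding one and studying its completeness is left there as an open direction. The OSL theorem falls short in three respects.

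\heading{Weights.}
It assumes that $1$ is the greatest weight and that every sum can be normalized. The multiset and formal-language models of~\cite{metatheory} are therefore out of reach. Whether the first assumption can be relaxed is left open in~\cite[Appendix A]{osl}.

\heading{Assertions and Frames.}
Its pre- and postconditions come from a small grammar, and its frames are predicates on a single state. Hyper Separation Logic~\cite{hsl} recently obtained frames that relate several executions, but only for nondeterministic programs, and only for frames that do not assert the existence of an execution.

\heading{Completeness.}
In ordinary separation logic, the frame rule recovers every valid specification from \emph{small axioms}~\cite{yang}. No such result is known for OSL.

\smallskip\noindent
We address all three, keeping both the program semantics of OSL and its notion of a valid triple.

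\heading{A frame rule for all weights.}
We define the outcome separating conjunction semantically and prove the frame rule for every naturally ordered, continuous partial semiring in which sequential composition is defined (Theorem~\ref{thm:frame}). Pre- and postconditions are arbitrary. So are frames, if the program loses no weight, and we characterize the frames that can be used around all programs.

\heading{The exact scope of the original rule.}
OSL defines framing by recursion on the syntax of assertions. We show that this version of the rule is sound if and only if the semiring is divisible and has no zero divisors (Theorem~\ref{thm:exact}). Divisibility is a single first-order axiom, strictly weaker than normalization. The condition on zero divisors is absent from~\cite{osl}, and the theorem stated there fails without it, although the three instances studied there are unaffected.

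\heading{Completeness of local reasoning.}
For non-recursive programs, small axioms and the frame rule, along with rules in the style of~\cite{metatheory}, derive every valid triple whose postcondition treats undefined behavior as arbitrary (Theorem~\ref{thm:complete}). Intermediate assertions must be allowed to mention the memory allocator; we prove that completeness fails otherwise.

\smallskip\noindent
Section~\ref{sec:overview} explains the obstacles informally. Sections~\ref{sec:sem} and~\ref{sec:osl} give the semantics and prove the frame rule. Section~\ref{sec:syntactic} treats the syntactic rule and Section~\ref{sec:complete} treats completeness. A case study and related work follow in Sections~\ref{sec:case} and~\ref{sec:related}. Proofs omitted from the text appear in full in the appendices.

\section{Local Reasoning with Arbitrary Weights}
\label{sec:overview}

\subsection{How Framing Fails}

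In OSL, accessing an address that is missing from the heap produces the outcome $\und$, which only the trivial assertion $\top$ can describe. Suppose that weights are natural numbers, counting the executions that reach each state. The weighted assertion $(\top)_2$ then says that every count is even. The following triple is valid, since both executions end in $\und$.
\[
\triple{\ok:\emp}{([\ell]\leftarrow 1)+([\ell]\leftarrow 2)}{(\top)_2}
\]
OSL applies a frame by pushing it to the heap predicates of an assertion, which leaves $(\top)_2$ unchanged. But after framing in $\ell\mapsto 0$, the executions end in two different states, each with count $1$. The framed triple is false.

The trouble is that $\und$ merges executions that a frame can tell apart. With probabilities this is harmless, because any way of dividing up a weight $u$ is $u$ times a subdistribution. We will see that this ability to divide is precisely what the syntactic rule needs.

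\subsection{Designing a Semantic Separating Conjunction}

\heading{Remembering the Frame.}
The proof in~\cite{osl} tags each local state with a fresh logical variable, so that a local allocator can imitate the global one. We take this idea further and store the frame itself in the tag. The global state is then a \emph{function} of the local state. Collections can be pushed forward along functions in any semiring, so we never need the lifted relations that led~\cite{osl} to assume normalization.

\heading{Resolving Undefined Weight.}
In a larger heap, each execution that ended in $\und$ may continue in its own way. Our separating conjunction therefore allows the weight of $\und$ to be cut into pieces, each of which is replaced by arbitrary behavior. This is a variant of the replacement relation of~\cite{osl}. In the example above, it turns $(\top)_2$ into $\top$.

\heading{Frames that Describe Outcomes.}
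Consider the frame ``cell $q$ holds a fair coin.'' A program that never touches $q$ can still falsify it, by diverging more often in some states than in others. We record the weight that survives from each start state and rescale the frame accordingly. Ordinary heap predicates are insensitive to this rescaling.

\section{Program Semantics}
\label{sec:sem}

\subsection{Algebraic Preliminaries}

A \emph{partial semiring} consists of a partial commutative monoid $\langle A,+,0\rangle$ and a monoid $\langle A,\cdot,1\rangle$, such that $0$ annihilates, and $a(b+c)=ab+ac$ and $(b+c)a=ba+ca$ whenever $b+c$ is defined. Multiplication need not commute. We write $a\le b$ if $a+c=b$ for some $c$.

\begin{definition}[Weight Algebra]\label{def:alg}
A \emph{weight algebra} is a partial semiring with $0\neq1$ such that:
\begin{enumerate}
\item $\le$ is a partial order in which ascending sequences have suprema, and both operations preserve these suprema in each argument. In particular, $a+\sup_n b_n$ is defined if every $a+b_n$ is.
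\item If $a_1+\dots+a_n$ is defined, then so is $a_1x_1+\dots+a_nx_n$ for all $x_1,\dots,x_n\in A$.
\end{enumerate}
\end{definition}

A countable sum is defined when all of its finite subsums are, and it equals their supremum. As usual, such sums can be regrouped freely, and multiplication distributes over them. Condition (2) extends to countable sums, and by antisymmetry a sum is $0$ only if every term is. We use these facts without comment.

Condition (2) is needed for sequential composition to be defined at all. It is vacuous if $+$ is total. It also holds if $A$ has a greatest element $g$, since $\sum_i a_ix_i$ is then a part of $(\sum_i a_i)g$. The \emph{outcome algebras} of~\cite{osl} are weight algebras in which $1$ is the greatest element and which satisfy \emph{normalization}: every defined nonempty sum $a=\sum_i a_i$ admits $(b_i)$ with $\sum_i b_i=1$ and $a_i=ab_i$.

\begin{example}\label{ex:algebras}
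The deterministic, Boolean, and probabilistic algebras of~\cite{osl} are weight algebras. So are the following, none of which is an outcome algebra.
\begin{enumerate}
\item \emph{Multisets and languages:} $\mathbb N\cup\{\infty\}$, $[0,\infty]$, and the sets of words over a nonempty alphabet.
\item \emph{Bottlenecks:} $\langle[0,1],\max,\min,0,1\rangle$. Normalization fails for $a_i=\frac12-2^{-i}$ with $i\ge2$, because $\min(\frac12,b_i)=a_i$ forces $b_i=a_i$.
\item \emph{Deterministic output:} words under concatenation, with a zero adjoined, where $a+b$ is defined only if $a=0$ or $b=0$. There is no greatest element.
\item \emph{Random costs:} power series $\sum_n p_nz^n$ with $p_n\ge0$ and $\sum_n p_n\le1$, where addition is defined if the result is again such a series. There is no greatest element.
\end{enumerate}
\end{example}

Fix a weight algebra $A$. A \emph{weighting} on a set $Y$ is a countably supported function $m\colon Y\to A$ whose \emph{mass} $|m|=\sum_y m(y)$ is defined. We write $\W(Y)$ for the set of weightings and $\delta_y$ for the unit weight at $y$. A countable pointwise sum $\sum_i m_i$ is a weighting exactly when $\sum_i|m_i|$ is defined. By condition (2), every $f\colon Y\to\W(Y')$ extends to a map $m\mapsto\sum_y m(y)f(y)$ on $\W(Y)$. This map is \emph{linear}: it preserves countable sums and multiplication by weights on the left. In particular, a function $g\colon Y\to Y'$ has a linear, mass-preserving pushforward $g_*m=\sum_y m(y)\delta_{g(y)}$.

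\subsection{Semantics of Commands}

We use the language of~\cite{osl}, with its requirement that choices be guarded.
\begin{align*}
C &::= \skp \mid C_1\sq C_2 \mid (\assume{e_1}\sq C_1)+(\assume{e_2}\sq C_2) \mid \assume e \mid \whl eC \mid p(\vec e) \mid c\\
c &::= \vec x:=\vec e \mid x:=\alloc \mid \mathsf{free}(e) \mid [e]\leftarrow e' \mid x\leftarrow[e] \mid \mathsf{error}()
\end{align*}
The set $\Val$ of values contains $A$, $\nul$, and an infinite set $\Addr$ of addresses other than $\nul$. Stores $s\in\mathcal S$ give values to program variables and to logical variables, which do not occur in programs. Heaps $h\in\mathcal H$ are finite partial maps from $\Addr$ to $\Val\cup\{\bot\}$, where $\bot$ marks a freed cell. A state $\sigma\in\St$ is either $\und$ or a \emph{defined} state $\epsilon(s,h)$ with $\epsilon\in\{\ok,\er\}$.

We write $e(s)$ for the value of $e$. Where a weight is expected, a value outside $A$ counts as $0$. Loop guards always evaluate to $0$ or $1$, and in a choice $e_1(s)+e_2(s)$ must always be defined. If $+$ is total, then $C_1+C_2$ abbreviates the case $e_1=e_2=1$. Each procedure $p$ has parameters $\vec x_p$ and a body $C_p$, which may be recursive. The set $\modv(C)$ contains the variables assigned by $C$ or by the procedures it can reach, including their parameters.

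An \emph{allocator} $\alpha$ maps each $(s,h)$ to a weighting of mass $1$ on pairs $(\ell,v)$ with $\ell\in\Addr\setminus\mathsf{dom}(h)$ and $v\in\Val$. Actions behave as follows in the state $\ok(s,h)$. Assignment updates $s$, and $\mathsf{error}()$ produces $\er(s,h)$. Allocation produces $\ok(s[x\mapsto\ell],h[\ell\mapsto v])$ with weight $\alpha(s,h)(\ell,v)$. The other three actions access $\ell=e(s)$. If $h(\ell)\in\Val$, they respectively set the cell to $\bot$, overwrite it, and read it into $x$. If $\ell=\nul$ or $h(\ell)=\bot$, they produce $\er(s,h)$. Otherwise they \emph{fault}, producing $\und$.

It is convenient to describe commands by their runs. A \emph{configuration} $(K,\sigma)$ pairs a list of commands with a state. It is \emph{final} if $K$ is empty or $\sigma$ is not an $\ok$ state. From $(C{::}K,\sigma)$ with $\sigma=\ok(s,h)$, an action $C$ has one transition to $(K,\tau)$ for each of its results $\tau$, with the weight of that result. The other commands keep $\sigma$ and change the list, with weight $1$ unless stated otherwise:
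\[
\begin{array}{l@{\quad\to\quad}l}
\skp & K\\
C_1\sq C_2 & C_1{::}C_2{::}K\\
(\assume{e_1}\sq C_1)+(\assume{e_2}\sq C_2) & C_i{::}K \quad\text{with weight $e_i(s)$, for each of $i=1,2$}\\
\assume e & K \quad\text{with weight $e(s)$}\\
\whl e{C'} & C'{::}(\whl e{C'}){::}K \text{ if $e(s)=1$, and $K$ otherwise}\\
p(\vec e) & (\vec x_p:=\vec e){::}C_p{::}K
\end{array}
\]
A \emph{run} is a finite sequence of transitions that ends in a final configuration. Its weight is the product of their weights, in order. Let $\de C_\alpha\sigma$ be the sum, over all runs from $([C],\sigma)$, of the weight of the run times $\delta_\tau$, where $\tau$ is its last state. We extend $\de C_\alpha$ linearly to $\W(\St)$. It fixes $\er$ states and $\und$.

\begin{proposition}\label{prop:sem}
Each $\de C_\alpha\sigma$ is a weighting. For $\sigma=\ok(s,h)$, and omitting $\alpha$:
\begin{gather*}
\de\skp\sigma=\delta_\sigma\qquad
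\de{\assume e}\sigma=e(s)\delta_\sigma\qquad
\de{C_1\sq C_2}\sigma=\de{C_2}(\de{C_1}\sigma)\\
\de{C_1+C_2}\sigma=\de{C_1}\sigma+\de{C_2}\sigma\qquad
\de{p(\vec e)}\sigma=\de{\vec x_p:=\vec e\sq C_p}\sigma\qquad
\de{\whl eC}\sigma=\sup_i L_i\sigma
\end{gather*}
Here each $L_i$ is linear and fixes the states that are not $\ok$. On $\ok$ states, $L_0\sigma=0$, and $L_{i+1}\sigma$ is $L_i(\de C\sigma)$ if $e(s)=1$ and $\delta_\sigma$ otherwise.
\end{proposition}

These are the defining equations of the denotational semantics in~\cite{osl}, so the two semantics agree.

\section{Outcome Separation Logic}
\label{sec:osl}

\heading{Assertions and Triples.}
An \emph{assertion} $\Phi$ assigns a set $\Phi_\alpha\subseteq\W(\St)$ to each allocator $\alpha$. It is \emph{plain} if this set does not depend on $\alpha$, and we identify plain assertions with sets. The extra generality will matter only in Section~\ref{sec:complete}. Inclusions and operations on assertions are understood separately for each $\alpha$.

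\begin{definition}[Triples]
We write $\vDash\triple\Phi C\Psi$ if $\de C_\alpha m\in\Psi_\alpha$ for every allocator $\alpha$ and every $m\in\Phi_\alpha$.
\end{definition}

For plain assertions, this is validity as defined in~\cite{osl}.

\heading{Frames.}
A \emph{frame} over a set of variables $V=\fv(\Theta)$ is a set $\Theta\subseteq\W(\mathcal S_V\times\mathcal H)$, where $\mathcal S_V$ contains the restrictions of stores to $V$. A \emph{heap assertion} $F\subseteq\mathcal S\times\mathcal H$, whose truth depends only on the heap and the variables in $\fv(F)$, is regarded as the frame of all weightings supported on $F$.

\subsection{The Frame Rule}

\heading{Split States.}
Since $\Val$ is infinite and heaps are finite, there is a bijection $\enc{-}\colon\Val\times\mathcal H\to\Val$. Fix one, along with a logical variable $X$. A state $\sigma=\epsilon(s,h)$ with $s(X)=\enc{v,k}$ is \emph{split} if the heaps $h$ and $k$ are disjoint. It stands for a global state in which $X$ has the value $v$, and whose heap is divided into a local part $h$ and a framed part $k$:
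\[
\jn(\sigma)=\epsilon(s[X\mapsto v],\,h\uplus k)
\qquad\qquad
\fr(\sigma)=(s[X\mapsto v]|_V,\,k)
\]
We also count $\und$ as split, with $\jn(\und)=\und$. A weighting $n$ is split if every state in its support is. We then let $\fr(n)=\sum_{\sigma\ne\und}n(\sigma)\delta_{\fr(\sigma)}$.

Each allocator $\alpha$ has a local counterpart $\hat\alpha$. If $s(X)=\enc{v,k}$ with $k$ disjoint from $h$, then $\hat\alpha(s,h)=\alpha(s[X\mapsto v],h\uplus k)$. Otherwise $\hat\alpha(s,h)=\alpha(s,h)$. In both cases the returned addresses avoid $h$, so $\hat\alpha$ is an allocator.

\heading{Resolution of Undefined Weight.}
Let $m^\circ$ be the restriction of $m$ to the defined states.

\begin{definition}[Resolution]
We write $m\res m'$ if there are countable families $u_j\in A$ and $r_j\in\W(\St)$ such that
\[
m=m^\circ+\sum_j u_j\delta_\und
\qquad\text{and}\qquad
m'=m^\circ+\sum_j u_jr_j.
\]
Let $\Res(m)=\{m'\mid m\res m'\}$ and $\Res(\Phi)=\bigcup_{m\in\Phi}\Res(m)$. An assertion $\Phi$ is \emph{stable} if $\Res(\Phi)\subseteq\Phi$.
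\end{definition}

Resolution is reflexive, and $\delta_\und\res r$ for every $r$. If $m(\und)=0$, then $\Res(m)=\{m\}$.

\begin{lemma}[Linearity]\label{lem:linear}
If the countable sum $\sum_i a_im_i$ is a weighting and $m_i\res m_i'$ for all $i$, then $\sum_i a_im'_i$ is a weighting and $\sum_i a_im_i\res\sum_i a_im_i'$.
\end{lemma}

The next lemma says that a run in the local heap predicts the run in the global heap, up to its first fault.

\begin{lemma}[Locality]\label{lem:local}
Let $\sigma$ be a defined split state. Then $\de C_{\hat\alpha}\sigma$ is split, the store of each defined state in its support agrees with that of $\sigma$ outside $\modv(C)$, and
\[
\jn_*(\de C_{\hat\alpha}\sigma)\;\res\;\de C_\alpha\,\jn(\sigma).
\]
\end{lemma}

\heading{Semantics of the Separating Conjunction.}
We can now combine an assertion with a frame.

\begin{definition}[Outcome Separating Conjunction]\label{def:osep}
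$m\in(\Phi\osep\Theta)_\alpha$ if and only if there is a split $n\in\Phi_{\hat\alpha}$ such that $\fr(n)\in\Theta$ and $\jn_*n\res m$.
\end{definition}

The encoding is only a device. Defined split states correspond bijectively to global states with a chosen division of the heap, so $n$ is a joint weighting of local and framed parts. Suppose that $\Phi$ is plain and that membership in it depends only on the pushforward that erases $X$. The definition then says that $m$ resolves a joint weighting whose local marginal is in $\Phi$ and whose frame marginal is in $\Theta$.

\heading{Soundness.}
The \emph{yields} of $C$ on $\Phi$ are the masses $|(\de C_\alpha\sigma)^\circ|$, where $\alpha$ is an allocator and $\sigma$ is a defined state in the support of a member of $\Phi_\alpha$. For $T\subseteq A$, the rescaling of a frame is
\[
\Theta\cdot T=\Big\{\sum_i w_it_i\delta_{y_i}\;\Big|\;\sum_i w_i\delta_{y_i}\in\Theta\text{ and every }t_i\in T\Big\},
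\]
where the sums are countable and the $y_i$ need not be distinct.

\begin{theorem}[The Frame Rule]\label{thm:frame}
Over any weight algebra, suppose that $\vDash\triple\Phi C\Psi$ and $\modv(C)\cap\fv(\Theta)=\emptyset$. If $T$ contains the yields of $C$ on $\Phi$, then
\[
\vDash\triple{\Phi\osep\Theta}C{\Psi\osep(\Theta\cdot T)}.
\]
In particular, $\vDash\triple{\Phi\osep\Theta}C{\Psi\osep\Theta}$ holds in each of the following cases:
\begin{enumerate}
\item $\Theta$ is a heap assertion;
\item more generally, $\Theta\cdot A\subseteq\Theta$;
\item $\Theta$ is arbitrary and every yield of $C$ on $\Phi$ is $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\in(\Phi\osep\Theta)_\alpha$, with witness $n$. With $\sigma$ ranging over the defined states of $\supp(n)$, write
\[
n=\sum_\sigma n(\sigma)\delta_\sigma+\sum_ju_j\delta_\und
\qquad\text{and}\qquad
m=\sum_\sigma n(\sigma)\delta_{\jn(\sigma)}+\sum_ju_jr_j.
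\]
Let $n'=\de C_{\hat\alpha}n$. The premise gives $n'\in\Psi_{\hat\alpha}$, and $n'$ is split by Lemma~\ref{lem:local}. By Lemmas~\ref{lem:linear} and~\ref{lem:local},
\begin{align*}
\jn_*n'&=\sum_\sigma n(\sigma)\,\jn_*(\de C_{\hat\alpha}\sigma)+\sum_ju_j\delta_\und\\
&\res\sum_\sigma n(\sigma)\,\de C_\alpha\,\jn(\sigma)+\sum_ju_j\de C_\alpha r_j\;=\;\de C_\alpha m.
\end{align*}
Neither $X$ nor any variable of $\Theta$ lies in $\modv(C)$, so every defined outcome of $\sigma$ has the frame $\fr(\sigma)$. Writing $t_\sigma=|(\de C_{\hat\alpha}\sigma)^\circ|\in T$, we get $\fr(n')=\sum_\sigma n(\sigma)t_\sigma\delta_{\fr(\sigma)}$. This lies in $\Theta\cdot T$ because $\fr(n)=\sum_\sigma n(\sigma)\delta_{\fr(\sigma)}$ lies in $\Theta$. So $n'$ witnesses the postcondition.

For (2) take $T=A$, and for (3) take $T=\{1\}$. Rescaling never enlarges a support, so (1) is an instance of (2).
\end{proof}

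The condition in case (2) cannot be weakened.

\begin{proposition}\label{prop:tight}
Suppose that some program variable is not in $\fv(\Theta)$. If $\vDash\triple\Phi C\Psi$ implies $\vDash\triple{\Phi\osep\Theta}C{\Psi\osep\Theta}$ whenever $\modv(C)\cap\fv(\Theta)=\emptyset$, then $\Theta\cdot A\subseteq\Theta$.
\end{proposition}

\section{The Syntactic Frame Rule}
\label{sec:syntactic}

We now return to the assertions of~\cite{osl}. We allow arbitrary disjunctions and countable outcome conjunctions, although our counterexamples use only the original finite syntax.
\[
\varphi::=\top\;\mid\;\epsilon:P\;\mid\;\bigvee_i\varphi_i\;\mid\;\bigoplus_i\varphi_i\;\mid\;(\varphi)_a
\]
Each $\varphi$ denotes a plain assertion. Every weighting satisfies $\top$, and disjunction is union. For a heap assertion $P$, we have $m\vDash\epsilon:P$ if $|m|=1$ and $m$ is supported on states $\epsilon(s,h)$ with $(s,h)\in P$. We have $m\vDash\bigoplus_i\varphi_i$ if $m=\sum_im_i$ with $m_i\vDash\varphi_i$. Finally, $m\vDash(\varphi)_a$ if $m=am'$ for some $m'\vDash\varphi$, or if $a=0$ and $m=0$.

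Let $\varphi^F$ be the result of replacing each $\epsilon:P$ in $\varphi$ by $\epsilon:P*F$, where $*$ is the usual separating conjunction. This is the framing operation of~\cite{osl}, and the rule studied there is:
\[
\inferrule{\triple\varphi C\psi\\\modv(C)\cap\fv(F)=\emptyset}{\triple{\varphi^F}C{\psi^F}}\;\textsc{Syntactic Frame}
\]
As in the soundness proof of~\cite{osl}, we assume that some logical variable is free in neither $\varphi$ nor $\psi$, and we take it as $X$.

\heading{Comparing the Two Conjunctions.}
Call $\varphi$ \emph{proper} if, for each occurrence of a subformula $\epsilon:P$, either one of the enclosing weights is $0$ or their product (outermost first) is nonzero. If $A$ has no zero divisors, then every assertion is proper.

\begin{lemma}\label{lem:compare}
$\varphi^F\subseteq\varphi\osep F$. If $\varphi$ is proper, then also $\varphi\osep F\subseteq\Res(\varphi^F)$.
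\end{lemma}

So the two conjunctions coincide when $\varphi$ is proper and $\varphi^F$ is stable. Stability is governed by the following axiom.

\begin{definition}[Divisibility]
A weight algebra is \emph{divisible} if, whenever $a+b$ is defined, there are $a'$ and $b'$ such that $a'+b'$ is defined, $a=(a+b)a'$, and $b=(a+b)b'$.
\end{definition}

Call $\psi$ \emph{simple} if it is a disjunction of assertions, each of which either contains no $\top$ or has the form $\psi'\oplus\top$. These are the usual shapes of specifications for correctness and for bug finding.

\begin{lemma}\label{lem:stable}
Simple assertions are stable over every weight algebra. If $A$ is divisible, then every assertion in the grammar above is stable.
\end{lemma}

\begin{theorem}[Exact Scope of the Syntactic Rule]\label{thm:exact}
Let $A$ be a weight algebra. \textsc{Syntactic Frame} is sound:
\begin{enumerate}
\item for all proper and simple postconditions, whatever $A$ is;
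\item for all proper postconditions if and only if $A$ is divisible;
\item for all postconditions if and only if $A$ is divisible and has no zero divisors.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} In each case $\psi$ is proper, and $\psi^F$ is stable by Lemma~\ref{lem:stable}. Lemma~\ref{lem:compare} gives $\varphi^F\subseteq\varphi\osep F$ and $\psi\osep F\subseteq\psi^F$, so Theorem~\ref{thm:frame} applies.

\emph{Divisibility is necessary.} Let $u=a+b$. If $u=0$, take $a'=b'=0$. Otherwise, fix an address $\ell$. Both branches below fault in the empty heap, so this triple, whose postcondition is proper, is valid:
\[
\triple{\ok:\emp}{(\assume a\sq[\ell]\leftarrow1)+(\assume b\sq[\ell]\leftarrow2)}{(\top)_u}
\]
Frame it with $\ell\mapsto0$. From a single start state, the result is $a\delta_{\sigma_1}+b\delta_{\sigma_2}$ with $\sigma_1\ne\sigma_2$. If the rule is sound, this equals $um'$ for some weighting $m'$. Take $a'=m'(\sigma_1)$ and $b'=m'(\sigma_2)$.

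\emph{Zero divisors must be excluded.} Let $ab=0$ with $a,b\neq0$. The zero weighting then satisfies $((\ok:\ell\mapsto0)_b)_a$, so the following triple is valid:
\[
\triple{\ok:\emp}{\skp}{(\ok:\emp)\oplus((\ok:\ell\mapsto0)_b)_a}
\]
After framing with $\ell\mapsto0$, the precondition is satisfiable. The postcondition is not, because it demands a weighting of mass $1$ supported on $\ell\mapsto0*\ell\mapsto0$.
\end{proof}

Normalization implies divisibility, so Theorem~\ref{thm:exact} recovers the frame rule of~\cite{osl} for all outcome algebras without zero divisors. That proviso is needed: the product of two Boolean semirings is an outcome algebra with zero divisors. (The proof in~\cite{osl} identifies the supports of $m$ and $am$ when it scales lifted relations.) By part (2), restricting to proper postconditions also repairs the statement.

We can now answer the question of whether $1$ must be the greatest weight.

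\begin{corollary}\label{cor:top}
If \textsc{Syntactic Frame} is sound for all proper postconditions and $A$ has a greatest element $g$, then $g=1$.
\end{corollary}

\begin{proof}
We have $gg\ge g1=g$, so $gg=g$. Since $1\le g$, divisibility gives $a'$ with $1=ga'$. Hence $g=gga'=ga'=1$.
\end{proof}

In Example~\ref{ex:algebras}, bottlenecks are divisible (take $a'=a$ and $b'=b$), and so is deterministic output. Neither has zero divisors, so the syntactic rule holds for them in full. It fails for multisets and languages by Corollary~\ref{cor:top}. It also fails for random costs, since $\frac12$ is not a multiple of $\frac12+\frac z2$. In the failing cases, Theorems~\ref{thm:frame} and~\ref{thm:exact}(1) still apply.

\section{Completeness}
\label{sec:complete}

We next show that nothing beyond the frame rule is needed to pass from footprints to whole heaps. As in~\cite{metatheory}, completeness is relative: assertions are semantic, consequence is inclusion, and some rules have infinitely many premises.

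The proof system is shown in Figure~\ref{fig:rules}. The assertion $\bigoplus_ia_i\Phi_i$ contains the weightings $\sum_ia_im_i$ with $m_i\in\Phi_i$, for a countable index set, and we omit coefficients equal to $1$. The assertion $\Phi\cdot a$ multiplies all weights on the right by $a$. We write $\Phi\vDash\ok$ if the members of $\Phi$ are supported on $\ok$ states, and $\Phi\vDash e=a$ if in addition $e$ has weight $a$ in all of those states. We write $\Phi\vDash\mathsf{halted}$ if no member has an $\ok$ state in its support.

A heap is a \emph{footprint} of the action $c$ at $s$ if it consists of the one cell that $c$ accesses, or if it is empty and $c$ accesses either nothing or $\nul$. We write $s'\sim s$ if the two stores differ at most at $X$.

\begin{figure}
\small
\begin{mathpar}
\inferrule[Small]{h\text{ is a footprint of }c\text{ at }s}
{\triple{\{\delta_{\ok(s',h)}\mid s'\sim s\}}c{\alpha\mapsto\{\de c_\alpha\,\ok(s',h)\mid s'\sim s\}}}

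\inferrule[Frame]{\triple\Phi C\Psi\\\modv(C)\cap\fv(F)=\emptyset}{\triple{\Phi\osep F}C{\Psi\osep F}}

\inferrule[Skip]{ }{\triple\Phi\skp\Phi}

\inferrule[Seq]{\triple\Phi{C_1}\Xi\\\triple\Xi{C_2}\Psi}{\triple\Phi{C_1\sq C_2}\Psi}

\inferrule[Assume]{\Phi\vDash e=a}{\triple\Phi{\assume e}{\Phi\cdot a}}

\inferrule[Plus]{\Phi\vDash\ok\\\triple\Phi{C_1}{\Psi_1}\\\triple\Phi{C_2}{\Psi_2}}{\triple\Phi{C_1+C_2}{\Psi_1\oplus\Psi_2}}

\inferrule[Call]{\triple\Phi{\vec x_p:=\vec e\sq C_p}\Psi}{\triple\Phi{p(\vec e)}\Psi}

\inferrule[Exit]{\Phi\vDash e=0}{\triple\Phi{\whl eC}\Phi}

\inferrule[While]{\forall j\in\mathbb N.\quad\Phi_j\vDash e=1\\\triple{\Phi_j}C{\Phi_{j+1}\oplus\Xi_j}\\\triple{\Xi_j}{\whl eC}{\Psi_j}}{\triple{\Phi_0}{\whl eC}{\textstyle\bigoplus_j\Psi_j}}

\inferrule[Sum]{\forall i.\ \triple{\Phi_i}C{\Psi_i}}{\triple{\textstyle\bigoplus_ia_i\Phi_i}C{\textstyle\bigoplus_ia_i\Psi_i}}

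\inferrule[Union]{\forall i.\ \triple{\Phi_i}C{\Psi_i}}{\triple{\textstyle\bigcup_i\Phi_i}C{\textstyle\bigcup_i\Psi_i}}

\inferrule[Top]{ }{\triple\Phi C\top}

\inferrule[Halted]{\Phi\vDash\mathsf{halted}}{\triple\Phi C\Phi}

\inferrule[Consequence]{\Phi'\subseteq\Phi\\\triple\Phi C\Psi\\\Psi\subseteq\Psi'}{\triple{\Phi'}C{\Psi'}}
\end{mathpar}
\caption{Inference rules. In \textsc{Frame}, $F$ is a heap assertion. Apart from \textsc{Small} and \textsc{Frame}, the rules are adapted from~\cite{metatheory}.}
\label{fig:rules}
\end{figure}

\begin{theorem}[Soundness and Completeness]\label{thm:complete}
Over any weight algebra, the rules in Figure~\ref{fig:rules} are sound. If $C$ reaches no recursive procedure and $\vDash\triple\Phi C\Psi$, then:
\begin{enumerate}
\item if $\Psi$ is stable, the triple is derivable;
\item for arbitrary $\Psi$, it is derivable once we add the axioms $\triple{\{\delta_\sigma\}}c{\{\delta_\und\}}$ for the actions $c$ that fault in $\sigma$.
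\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:stable}, part (1) covers every OSL postcondition over a divisible algebra, and every simple one over any algebra. The proof derives the triple $\triple{\Res(m)}C{\Res(\de C_\alpha m)}$ for each allocator and weighting, by induction on $C$. An action that does not fault is handled by \textsc{Small} and \textsc{Frame}, and one that faults is handled by \textsc{Top}.

These derivations mention the allocator even when the final triple does not. That is unavoidable, because different branches of a program share one allocator.

\begin{proposition}\label{prop:incomplete}
Over the Boolean semiring, for a fixed address $\ell$, the following triple is valid:
\begin{align*}
&\langle\ok:\emp\rangle\\
&\quad(x:=\alloc\sq y:=0)+(x:=\alloc\sq y:=1)\\
&\langle(\ok:x\ne\ell)\vee((\ok:x=\ell\wedge y=0)\oplus(\ok:x=\ell\wedge y=1)\oplus\top)\rangle
\end{align*}
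It cannot be derived in Figure~\ref{fig:rules} using only plain assertions, even if all valid plain triples about single actions are taken as axioms.
\end{proposition}

\section{Case Study: Building a List at Random}
\label{sec:case}

We work over random costs, where multiplying by $z$ charges one unit. The program $G$ below extends a list until a coin flip tells it to stop, and it pays for each cell.
\[
b:=1\sq\whl{b=1}{\big((\assume{\tfrac z2}\sq y:=\alloc\sq[y]\leftarrow x\sq x:=y)+(\assume{\tfrac12}\sq b:=0)\big)}
\]
Let $\mathsf{list}_n(x)$ say that the heap is a null-terminated list of length $n$ starting at $x$. The runs that allocate $n$ cells have total weight $z^n/2^{n+1}$, whatever the allocator. Since the algebra is commutative,
\[
\vDash\triple{\ok:\mathsf{list}_0(x)}{G}{\textstyle\bigoplus_{n\in\mathbb N}(\ok:\mathsf{list}_n(x))_{z^n/2^{n+1}}}.
\]
So the length is geometrically distributed and always equals the cost. The algebra is not divisible, but the postcondition is proper and simple. By Theorem~\ref{thm:exact}(1), we may replace each $\mathsf{list}_n(x)$ by $\mathsf{list}_n(x)*F$, for any $F$ that does not mention $b$, $x$, or $y$.

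Now set $z=1$ and use ordinary probabilities. Every yield of $G$ is $1$, so Theorem~\ref{thm:frame}(3) admits any frame that avoids those three variables. For example, if a separate cell $q$ holds a fair coin before $G$ runs, then it still does afterwards. This holds even if the allocator inspects $q$ when it chooses addresses.

\section{Related Work}
\label{sec:related}

\heading{Outcome Logic.}
The language, the outcome $\und$, the quantification over allocators, and the use of a logical variable to steer a local allocator all come from~\cite{osl}. That paper relates local and global runs by lifted relations, whose good behavior depends on refinement properties of sums~\cite{gumm}. Our proof avoids such properties. A symmetric separating conjunction based on marginals is considered in~\cite[\S4.1]{osl} and set aside because of errors and divergence. Our frames carry no $\ok$ or $\er$ label, and yields account for divergence.

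Our completeness proof follows the strongest-postcondition arguments of~\cite{metatheory,hhl}, and the recovery of atomic actions from small axioms follows Yang~\cite{yang}. What is new is the treatment of faults and of the shared allocator.

\heading{Separation Logic and Hyperproperties.}
The classical soundness proofs~\cite{semanticbasis,localaction} rest on nondeterministic allocation and fault avoidance. Hyper Separation Logic (HSL)~\cite{hsl} instead defines validity so that framing holds by construction, and it uses \emph{unknown} states to support reachability. Over the Booleans, and without faults, the reading of Definition~\ref{def:osep} in terms of marginals is essentially HSL's hyper separating conjunction. HSL forbids existential state quantifiers in frames, and its authors expect that this restriction can be lifted for terminating programs. Boolean rescaling is passage to a subset, so Theorem~\ref{thm:frame}(2) corresponds to their restriction, and Theorem~\ref{thm:frame}(3) proves the analogue of what they expect. It is an analogue only, because HSL has a different semantics.

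\heading{Probabilistic and Weighted Logics.}
Quantitative Separation Logic~\cite{qsl} has a frame rule that bounds expected values. Probabilistic Separation Logic~\cite{psl} reads separation as independence, and Amaryllis~\cite{amaryllis} combines independence with dynamic allocation, for terminating programs and finitely supported distributions. Like Amaryllis, we require heaps to be disjoint only within each outcome. Unlike it, we make no claim of independence. Semiring-valued semantics for programs is developed in weighted programming~\cite{weighted}.

\heading{Division and Normalization.}
For countably additive effectuses, Cho, Westerbaan, and van de Wetering~\cite{cho} show that normalization, division, and the absence of zero divisors are equivalent. Their quotients are unique and ours need not be. For weight algebras the three conditions differ, as bottlenecks and the product of two Boolean semirings show.

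\section{Conclusion}
\label{sec:conclusion}

Local reasoning about outcomes needs no assumption on weights beyond those that give programs a meaning. Assumptions enter only when framing is computed syntactically, and then divisibility and the absence of zero divisors are exactly what is required. The frame rule also suffices to derive specifications from small axioms. Our completeness theorem uses semantic assertions and does not cover recursive procedures. Removing these two limitations, and extending bi-abduction to frames that describe outcomes, remain open.

\appendix

\section{Program Semantics}

\begin{proof}[Proof of Proposition~\ref{prop:sem}]
The weights of the transitions leaving a configuration have a defined sum. For choices this is required of the guards, for allocation the sum is $1$, and in every other case there is only one transition. By induction on $N$ and Definition~\ref{def:alg}(2), the runs of length at most $N$ from any configuration have a defined total weight. There are countably many runs, and every finite set of them has bounded length. So the sum over all runs is a weighting.

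A run from $(C{::}K,\sigma)$ factors uniquely into two parts. The first is a run from $([C],\sigma)$, with $K$ appended to its lists, which ends in some state $\tau$. The second is a run from $(K,\tau)$, which is empty if $\tau$ is not $\ok$. Weights multiply, so this gives the equation for sequencing. The other equations, except the last, follow by grouping runs according to their first transition.

For a loop $L$, the same factorization and induction on $i$ show that $L_i\sigma$ is the sum over those runs from $([L],\sigma)$ that take at most $i$ transitions out of configurations whose list is exactly $[L]$. Every run is counted for some $i$, so the supremum is $\de L\sigma$.
\end{proof}

\section{The Frame Rule}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $u_{ij}$ and $r_{ij}$ witness $m_i\res m_i'$, and let $m=\sum_ia_im_i$. Then $m^\circ=\sum_ia_im_i^\circ$ and $m(\und)=\sum_{i,j}a_iu_{ij}$. Since $|m^\circ|+\sum_{i,j}a_iu_{ij}$ is defined, so is $|m^\circ|+\sum_{i,j}a_iu_{ij}|r_{ij}|$. Hence $m^\circ+\sum_{i,j}a_iu_{ij}r_{ij}$ is a weighting. It resolves $m$, and regrouping shows that it equals $\sum_ia_im_i'$.
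\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We call transitions under $\hat\alpha$ \emph{local} and transitions under $\alpha$ \emph{global}. We apply $\jn$ to a configuration by applying it to the state, which preserves and reflects finality. Call a non-final configuration \emph{stuck} if its first command is an action that faults.

Consider a configuration that is neither final nor stuck, and whose state $\ok(s,h)$ is split, with $s(X)=\enc{v,k}$. We claim that the targets of its local transitions are defined and split, and that $\jn$ maps these transitions bijectively, preserving weights, onto the global transitions of the joined configuration. No transition changes $X$, and no expression mentions it. This settles every command that does not use the heap. Two cases remain.
\begin{itemize}
\item \emph{Freeing, writing, or reading $\ell$.} The configuration is not stuck, so $\ell=\nul$ or $\ell\in\mathsf{dom}(h)$. In the latter case $h$ and $h\uplus k$ agree at $\ell$. So both sides crash, or both perform the same operation. The domain of $h$ does not change.
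\item \emph{Allocation.} We have $\hat\alpha(s,h)=\alpha(s[X\mapsto v],h\uplus k)$, so both sides draw the same pairs $(\ell,v')$ with the same weights. Since $\ell\notin\mathsf{dom}(h\uplus k)$, the heap $h[\ell\mapsto v']$ is disjoint from $k$, and $h[\ell\mapsto v']\uplus k=(h\uplus k)[\ell\mapsto v']$.
\end{itemize}

Now consider the local paths from $([C],\sigma)$ that stop at their first final or stuck configuration. Let those that stop at a final configuration have weights $w_i$ and last states $\tau_i$. Let those that stop at a stuck configuration have weights $u_j$ and last configurations $\kappa_j$. By the claim, each $\tau_i$ is defined and split. Its store differs from that of $\sigma$ only on $\modv(C)$. A stuck configuration has a single transition, of weight $1$, to $\und$. Therefore
\[
\de C_{\hat\alpha}\sigma=\sum_iw_i\delta_{\tau_i}+\sum_ju_j\delta_\und.
\]
By the claim again, any global run from $([C],\jn(\sigma))$ can be traced locally, in exactly one way, until the local configuration is final or stuck. So the global runs are the images of the paths of the first kind, together with the images of the paths of the second kind followed by an arbitrary global run from $\jn(\kappa_j)$. Let $r_j$ be the weighting obtained by summing the global runs from $\jn(\kappa_j)$. By distributivity,
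\[
\de C_\alpha\,\jn(\sigma)=\sum_iw_i\delta_{\jn(\tau_i)}+\sum_ju_jr_j,
\]
which resolves $\jn_*(\de C_{\hat\alpha}\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Let $x\notin\fv(\Theta)$ be a program variable, let $\sum_iw_i\delta_{(s_i,k_i)}\in\Theta$, and let $t_i\in A$. Extend each $s_i$ to a full store $s_i'$ with $s_i'(x)=t_i$. The state $\sigma_i=\ok(s_i'[X\mapsto\enc{s_i'(X),k_i}],\emptyset)$ is split, and $\fr(\sigma_i)=(s_i,k_i)$. Let $n=\sum_iw_i\delta_{\sigma_i}$ and $n'=\sum_iw_it_i\delta_{\sigma_i}$. Then $\vDash\triple{\{n\}}{\assume x}{\{n'\}}$, and $\{n\}\osep\Theta$ is nonempty. By assumption, $\{n'\}\osep\Theta$ is nonempty too. Hence $\fr(n')=\sum_iw_it_i\delta_{(s_i,k_i)}$ lies in $\Theta$.
\end{proof}

\section{The Syntactic Frame Rule}

Call a state \emph{good} if it is $\und$, or if it is split and its frame satisfies $F$. A weighting $n$ is split with $\fr(n)\in F$ exactly when it is supported on good states.

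\begin{proof}[Proof of Lemma~\ref{lem:compare}]
For the first inclusion, let $m\vDash\varphi^F$. By induction on $\varphi$, we find $n\vDash\varphi$, supported on good states, with $|n|=|m|$ and $\jn_*n\res m$.
\begin{itemize}
\item $\top$. Take $n=|m|\delta_\und=\sum_\sigma m(\sigma)\delta_\und$. It resolves to $\sum_\sigma m(\sigma)\delta_\sigma=m$.
\item $\epsilon:P$. For each $\epsilon(s,h)\in\supp(m)$, choose $h=h'\uplus k$ with $(s,h')\in P$ and $(s,k)\in F$. Send this state to the good state $\epsilon(s[X\mapsto\enc{s(X),k}],h')$, which satisfies $P$ because $X$ is not free in $P$. Let $n$ be the pushforward of $m$. Then $\jn_*n=m$.
\item $\bigvee_i\varphi_i$. Apply the induction hypothesis to a disjunct that holds.
\item $\bigoplus_i\varphi_i$. Write $m=\sum_im_i$ and obtain $n_i$ for each $m_i$. The masses agree, so $n=\sum_in_i$ is a weighting. Apply Lemma~\ref{lem:linear}.
\item $(\varphi')_a$. If $a=0$, take $n=0$. Otherwise, write $m=am'$, obtain $n'$ for $m'$, take $n=an'$, and apply Lemma~\ref{lem:linear}.
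\end{itemize}

For the second inclusion, it suffices to show that $\jn_*n\vDash\varphi^F$ whenever $n\vDash\varphi$ is supported on good states. Multiplying by a weight can shrink a support, so we prove a stronger statement, whose case $d=1$ is the one we need.
\begin{quote}
Let $d\ne0$ be such that $(\varphi)_d$ is proper, or let $\varphi$ have every subformula $\epsilon:P$ under a weight $0$ and let $d$ be arbitrary. If $n\vDash\varphi$ and $dn$ is supported on good states, then there is $m\vDash\varphi^F$ with $|m|=|n|$ and $dm=\jn_*(dn)$.
\end{quote}
The hypothesis on $d$ and $\varphi$ says that, for each $\epsilon:P$ in $\varphi$ that is not under a weight $0$, the product of $d$ and the enclosing weights is nonzero. We proceed by induction on $\varphi$.
\begin{itemize}
\item $\top$. Let $J$ agree with $\jn$ on $\supp(dn)$ and send all other states to $\und$. Take $m=J_*n$. Then $dm=J_*(dn)=\jn_*(dn)$.
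\item $\epsilon:P$. Here $|dn|=d\ne0$, so there is some $\tau_0\in\supp(dn)$. Every $\tau\in\supp(dn)$ is a good $\epsilon$ state satisfying $P$. Since $X$ is not free in $P$, the state $\jn(\tau)$ satisfies $P*F$. Let $J$ agree with $\jn$ on $\supp(dn)$ and send all other states to $\jn(\tau_0)$. Then $m=J_*n$ satisfies $\epsilon:P*F$, and $dm=\jn_*(dn)$.
\item $\bigvee_i\varphi_i$. Apply the induction hypothesis to a disjunct that holds.
\item $\bigoplus_i\varphi_i$. Write $n=\sum_in_i$. Then $\supp(dn_i)\subseteq\supp(dn)$, so we obtain $m_i$ for each $n_i$. The masses agree, so $m=\sum_im_i$ is a weighting, and it has the required properties.
\item $(\varphi')_a$. If $a=0$, then $n=0$ and we take $m=0$. Otherwise, write $n=an'$ with $n'\vDash\varphi'$. Apply the induction hypothesis to $n'$ with $da$ in place of $d$ to obtain $m'$, and take $m=am'$.\qedhere
\end{itemize}
\end{proof}

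\begin{proof}[Proof of Lemma~\ref{lem:stable}]
For $r\in\W(\St)$, let $N_r$ be the linear map that fixes the defined states and sends $\und$ to $r$. Every assertion in the grammar is closed under $N_r$. This is trivial for $\top$, it holds for $\epsilon:P$ because its models give $\und$ no weight, and the other cases follow by induction and linearity.

\emph{Simple assertions.} Unions of stable assertions are stable. An assertion without $\top$ is stable because its models give $\und$ no weight. Now let $m=m_1+m_2$ with $m_1\vDash\psi'$. Every resolution of $m$ has the form $m_1^\circ+(m_2^\circ+\sum_ju_jr_j)$, and $m_1^\circ=N_0m_1\vDash\psi'$. So $\psi'\oplus\top$ is stable.

\emph{Divisible algebras.} We first extend divisibility to a countable sum $u=\sum_{j\in\mathbb N}u_j$, padding finite sums with zeros. Let $t_j=\sum_{i\ge j}u_i$, so that $t_j=u_j+t_{j+1}$. Choose $b_j$ and $c_j$ such that $b_j+c_j$ is defined, $u_j=t_jb_j$, and $t_{j+1}=t_jc_j$. Let $q_j=c_0\cdots c_{j-1}b_j$. Then $uq_j=t_jb_j=u_j$. By Definition~\ref{def:alg}(2), applied from the inside out, each expression
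\[
b_0+c_0\big(b_1+c_1(\cdots(b_{N-1}+c_{N-1}b_N)\cdots)\big)
\]
is defined. It expands to $q_0+\dots+q_N$, so $\sum_jq_j$ is defined.

Now let $m'=m^\circ+\sum_ju_jr_j$ resolve $m$, with $u=m(\und)$. Then $r=\sum_jq_jr_j$ is a weighting, and $m'=m^\circ+ur=N_rm$. So $m'$ satisfies every assertion in the grammar that $m$ does.
\end{proof}

\section{Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
\emph{Soundness.} \textsc{Frame} is Theorem~\ref{thm:frame}(1). The remaining rules other than \textsc{While} are immediate from the definitions, Proposition~\ref{prop:sem}, and linearity.

For \textsc{While}, let $L=\whl eC$, fix an allocator, and let $m_0\in\Phi_0$. The premises give $m_{j+1}\in\Phi_{j+1}$ and $\xi_j\in\Xi_j$ with $\de Cm_j=m_{j+1}+\xi_j$. It suffices to show that
\begin{equation}\label{eq:loop}
\de Lm_0=\sum_j\de L\xi_j.
\end{equation}
The guard is true throughout $m_j$, so $\de Lm_j=\de Lm_{j+1}+\de L\xi_j$. Hence every partial sum of the right side is defined and is pointwise below the left side. Conversely, $L_0m_j=0$ and $L_{i+1}m_j=L_im_{j+1}+L_i\xi_j$. So $L_im_0\le\sum_{j<i}\de L\xi_j$ for all $i$, and taking suprema gives~\eqref{eq:loop}.

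\medskip\noindent
\emph{Completeness, part (1).} Fix an allocator $\alpha$. Let $Z$ be the assertion with $Z_\alpha=\{0\}$ and with all other components empty. \textsc{Halted} derives $\triple ZCZ$. Combining this with any derivable triple by \textsc{Sum} keeps the $\alpha$ components and empties the others. We can therefore work with $\alpha$ components only, which we write as sets. We omit $\alpha$ and leave uses of \textsc{Consequence} implicit. We will derive
\begin{equation}\label{eq:spost}
\triple{\Res(m)}C{\Res(\de Cm)}
\end{equation}
for every weighting $m$. This suffices: for $m\in\Phi_\alpha$ we have $m\in\Res(m)$, and $\Res(\de Cm)\subseteq\Psi_\alpha$ by validity and stability. We finish by applying \textsc{Union} over all $\alpha$ and $m$.

\emph{Reduction to single states.} Suppose that $\triple{\{\delta_\sigma\}}C{\Res(\de C\sigma)}$ is derivable for each $\ok$ state $\sigma\in\supp(m)$. The same triple is derivable for $\er$ states by \textsc{Halted}. The set $\Res(m)$ is the union, over all countable families $(u_j)$ with sum $m(\und)$, of
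\[
\Big(\bigoplus_{\sigma\in\supp(m^\circ)}m(\sigma)\{\delta_\sigma\}\Big)\oplus\bigoplus_ju_j\top.
\]
For each of these sets, \textsc{Top} and \textsc{Sum} give the postcondition $\big(\bigoplus_\sigma m(\sigma)\Res(\de C\sigma)\big)\oplus\bigoplus_ju_j\top$. Since $\top=\Res(\delta_\und)$, Lemma~\ref{lem:linear} shows that it is contained in $\Res(\de Cm)$. Then \textsc{Union} gives~\eqref{eq:spost}.

\emph{Single states.} We derive $\triple{\{\delta_\sigma\}}C{\Res(\de C\sigma)}$ for $\sigma=\ok(s,h)$, by induction on the size of $C$ with its calls unfolded, counting one extra node for each call. By the reduction, we may use~\eqref{eq:spost} for smaller commands.
\begin{itemize}
\item $\skp$, $\assume e$, and calls follow from their rules.
\item $C_1\sq C_2$. Use \textsc{Seq} with the intermediate assertion $\Res(\de{C_1}\sigma)$.
\item $C_1+C_2$. \textsc{Plus} gives the postcondition $\Res(\de{C_1}\sigma)\oplus\Res(\de{C_2}\sigma)$. Apply Lemma~\ref{lem:linear}.
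\item An action that faults in $\sigma$. Here $\Res(\de c\sigma)=\top$, so \textsc{Top} applies.
\item An action that does not fault in $\sigma$. Write $h=h_0\uplus k$, where $h_0$ is a footprint of $c$ at $s$. Apply \textsc{Frame} to the \textsc{Small} axiom for $s$ and $h_0$, with $F=\{(s',k)\mid s'(X)=s(X)\}$ and $\fv(F)=\{X\}$. The state $\sigma'=\ok(s[X\mapsto\enc{s(X),k}],h_0)$ is split and $\jn(\sigma')=\sigma$, so the framed precondition contains $\delta_\sigma$.

Any witness for the framed postcondition has the form $n=\de c_{\hat\alpha}\,\ok(s',h_0)$ with $s'\sim s$. It has mass $1$, it gives $\und$ no weight, and $X$ has the value $s'(X)$ throughout its support. The condition $\fr(n)\in F$ therefore forces $s'(X)=\enc{s(X),k}$, so $n=\de c_{\hat\alpha}\sigma'$. By Lemma~\ref{lem:local}, $\jn_*n=\de c_\alpha\sigma$. So the framed postcondition is contained in $\Res(\de c_\alpha\sigma)$.
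\item $L=\whl e{C'}$. If $e(s)=0$, use \textsc{Exit}. Otherwise let $m_0=\delta_\sigma$ and write $\de{C'}m_j=m_{j+1}+\xi_j$, where $m_{j+1}$ is the restriction of $\de{C'}m_j$ to the $\ok$ states in which the guard is true and $\xi_j$ is its restriction to all other states. Then $\Res(\de{C'}m_j)\subseteq\{m_{j+1}\}\oplus\Res(\xi_j)$, so the induction hypothesis gives $\triple{\{m_j\}}{C'}{\{m_{j+1}\}\oplus\Res(\xi_j)}$.

The guard is false in every $\ok$ state of $\xi_j$. So $\de L\xi_j=\xi_j$, and \textsc{Exit} and the reduction give $\triple{\Res(\xi_j)}L{\Res(\xi_j)}$. Now \textsc{While} gives the postcondition $\bigoplus_j\Res(\xi_j)$. It is contained in $\Res(\de L\sigma)$ by~\eqref{eq:loop} and Lemma~\ref{lem:linear}.
\end{itemize}

\noindent
\emph{Completeness, part (2).} Repeat the argument with $\{m\}$ in place of $\Res(m)$. In the reduction, \textsc{Halted} now handles $\und$ as well. Faulting actions use the new axioms. For the other actions, $\de c\sigma$ gives $\und$ no weight, so $\Res(\de c\sigma)=\{\de c\sigma\}$ and the derivation is unchanged. Stability is no longer needed in the final step.
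\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:incomplete}]
Both branches call the allocator in the same state. If it can return $\ell$ in some start state, then both branches reach $x=\ell$ and the second disjunct holds. Otherwise the first disjunct holds. So the triple is valid.

For the second claim, consider commands without calls, and modify the semantics so that each occurrence of $\alloc$ has its own allocator. We show by induction on derivations that every triple derived using only plain assertions holds for every such assignment of allocators. The axioms hold because a single action contains at most one occurrence. The proofs of Lemma~\ref{lem:local} and Theorem~\ref{thm:frame} apply unchanged, with each allocator $\alpha$ in the assignment replaced by $\hat\alpha$. For the other rules, an assignment for the command in the conclusion restricts to one for the command in each premise, and since the assertions are plain, the soundness arguments above apply.

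Now let the first occurrence return only $\ell$ in the empty heap, and let the second return only some $\ell'\ne\ell$. From a single start state, the outcomes satisfy $x=\ell\wedge y=0$ or $x=\ell'\wedge y=1$, and both kinds occur. This violates both disjuncts, so the triple has no such derivation.
\end{proof}

\end{document}
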